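\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

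\title[Scissors automorphism groups and orbit complexes]{Scissors automorphism groups: \\ Stability from the orbit complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupers, Lemann, Malkiewich, Miller and Sroka showed that all nonempty polytopes of a given dimension have scissors automorphism groups with the same homology, namely that of a component of the scissors congruence K-theory space. We give a short proof of this theorem, for all the assemblers they consider and with abelian local coefficients. We let the group act on lists of embeddings that are allowed to overlap, and write down a contraction of the complex of orbits. This removes the need for a connectivity theorem, for Zylev cancellation, and for a general stability machine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cut a polytope $P$ into finitely many polytopes, move each piece by an isometry, and suppose that the pieces fit together to form $P$ again. Such rearrangements, taken up to further cutting, make up the \emph{scissors automorphism group} $\Aut(P)$. Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS} proved that the homology of this group depends only on the ambient geometry, and identified it using Zakharevich's scissors congruence K-theory \cite{Zak}. In this paper we give a simpler proof of their theorem. We state it first for Euclidean polytopes, and then explain the argument and its scope.

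\subsection{Euclidean scissors automorphisms}
Fix $n \geq 1$. By a polytope in $E^n$ we mean a finite union of $n$-simplices. A \emph{scissors embedding} $P \hookrightarrow Q$ moves the pieces of a dissection of $P$ into $Q$, keeping their interiors disjoint. Extension by the identity then gives a homomorphism $\Aut(P) \to \Aut(Q)$. A module over a group is \emph{abelian} if the commutator subgroup acts trivially on it. The following are Theorems A and C and Corollary B of \cite{KLMMS}.

\begin{maintheorem}[Theorem \ref{thm:stability}, Corollary \ref{cor:geometries}]\label{thm:A}
Let $P$ and $Q$ be nonempty polytopes in $E^n$. Then $H_*(\Aut(P))$ and $H_*(\Aut(Q))$ are canonically isomorphic, also with coefficients in abelian modules. Every scissors embedding $P \hookrightarrow Q$ induces this isomorphism.
\end{maintheorem}

Write $K(\cE^n)$ for the scissors congruence K-theory spectrum of $E^n$.

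\begin{maintheorem}[Theorem \ref{thm:acyclic}, Corollary \ref{cor:geometries}]\label{thm:B}
If $P \subset E^n$ is a nonempty polytope, there is an acyclic map $B\Aut(P) \to \Omega^\infty_0 K(\cE^n)$. In particular, $H_*(\Aut(P)) \cong H_*(\Omega^\infty_0 K(\cE^n))$.
\end{maintheorem}

\begin{maincorollary}[Corollary \ref{cor:plus}]\label{cor:C}
For such $P$ the commutator subgroup of $\Aut(P)$ is perfect, and $\Omega^\infty K(\cE^n) \simeq K_0(\cE^n) \times B\Aut(P)^+$.
\end{maincorollary}

\subsection{Overview, generalisations and earlier work}
The difficulty lies in Theorem \ref{thm:A}. It suffices to treat the case where $Q$ is obtained from $P$ by adding a very small piece $X$. The proof in \cite{KLMMS}, like those of Szymik--Wahl for the Higman--Thompson groups \cite{SW} and of Li for topological full groups \cite{Li}, applies the stability machine of Randal-Williams and Wahl \cite{RWW}. To do so one shows that a complex of \emph{disjoint} embeddings $X \hookrightarrow Q$ is highly connected, which \cite{KLMMS} does by surgery on bad simplices. One also needs a cancellation theorem to make the action on simplices transitive.

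We drop disjointness and let $\Aut(Q)$ act on \emph{all} short lists of embeddings $X \hookrightarrow Q$. In the relevant degrees this is the complex of all tuples in a set, which is trivially acyclic. The action has many orbits, but we never need to classify them. Each stabiliser is the scissors automorphism group of the part of $Q$ that the list leaves unused, so by induction all stabilisers have the same homology in lower degrees. The lower rows of the equivariant spectral sequence therefore compute the homology of the complex of orbits. That complex has an evident contraction: prepend a copy of $X$ disjoint from everything in the list. Any two such copies differ by an element of the stabiliser, so this is well defined on orbits.

We work throughout with assemblers, and cover both the EAZ-assemblers and the S-assemblers of \cite{KLMMS} by one argument. In the first case we need less than they do. The cancellation axiom is never used, and embeddings are only required to exist when the target is larger by a fixed factor. This weaker condition follows from a packing argument that is the same in Euclidean, hyperbolic and spherical geometry, and applies to any group of isometries with dense orbits. Thus the sharp embedding theorem \cite[Theorem G]{KLMMS} is not needed, and we do not reprove it. Nor do we discuss the presentation of $K_1$ in \cite[Corollary D]{KLMMS}.

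Several ingredients are borrowed. The spectral sequence argument is Quillen's; see \cite{HV} for an account. Using all tuples, and treating their orbit complex by joining with an independent vertex, is modelled on Sah's work on discrete orthogonal groups \cite{Sah}. From \cite{KLMMS} we take the reduction to small pieces, the use of $3$-cycles to compare embeddings, and the route from stability to K-theory through group completion. No result of \cite{KLMMS} or \cite{RWW} is assumed.

\section{Assemblers, parts, and scissors embeddings}\label{sec:assemblers}

In this section we fix definitions and check that scissors congruences in an assembler can be restricted and glued like piecewise isometries. A reader interested only in polytopes can read ``part'' as ``subpolytope'' and go straight to Lemma \ref{lem:moves}.

\subsection{Covers and scissors congruences}
An \emph{assembler} $\cA$ \cite[Definition 2.4]{Zak} is a small Grothendieck site with three properties: it has an initial object, which is covered by the empty family; its morphisms are monic; and any two finite disjoint covering families of an object are refined by a third. Here a family is disjoint if its pairwise pullbacks exist and are initial.

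The objects of the \emph{category of covers} $\cW$ are the finite tuples $(P_1,\dots,P_k)$ of noninitial objects of $\cA$. A morphism $(R_j)_{j \in J} \to (P_i)_{i \in I}$, called a \emph{cover}, consists of a function $\phi \colon J \to I$ and morphisms $R_j \to P_{\phi(j)}$ such that, for each $i$, those with $\phi(j)=i$ form a disjoint covering family of $P_i$. Concatenation $\sqcup$ is a strictly associative symmetric monoidal product on $\cW$.

By \cite[Proposition 2.11]{Zak}, all morphisms of $\cW$ are monic and every cospan in $\cW$ extends to a commutative square. Hence the groupoid $\cG = \cW[\cW^{-1}]$ is described by a calculus of fractions \cite[Chapter I]{GZ}. A morphism $P \to Q$ in $\cG$, called a \emph{scissors congruence}, is a span of covers $P \leftarrow R \to Q$, and two spans give the same morphism exactly when they have a common refinement. The product $\sqcup$ passes to $\cG$. From now on ``object'' means an object of $\cG$, and $\Aut(P)$ is the automorphism group in $\cG$. (In \cite{KLMMS} tuples may have initial entries. Deleting those entries is right adjoint to the inclusion of $\cW$, so the resulting groupoid is equivalent to ours.)

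\subsection{Parts}
By the two properties of $\cW$ just quoted, the covers of an object $Q$ form a directed preorder under refinement.

\begin{definition}
The Boolean algebra of \emph{parts} of $Q$ is the colimit, over covers $R \to Q$, of the power set of the index set of $R$. The transition maps take preimages.
\end{definition}

So a part is a subtuple of a cover, up to refinement. We regard it as an object. This is unambiguous, since two subtuples representing the same part are canonically isomorphic in $\cG$ through any common refinement. A part is zero exactly when it is isomorphic to the empty tuple, and we call such parts and objects \emph{empty}. The covers of $Q$ that refine a given cover $R$ are cofinal, so $Q$ and $R$ have the same parts. Therefore a scissors congruence $f \colon Q \to Q'$ induces an isomorphism $U \mapsto fU$ between the algebras of parts.

\begin{lemma}\label{lem:glue}
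Let $U_1,\dots,U_k$ be a partition of $Q$ into parts and $U'_1,\dots,U'_k$ one of $Q'$. Then restriction is a bijection, compatible with composition,
\[ \{ f \colon Q \to Q' \mid fU_i = U'_i \text{ for all } i \} \longrightarrow \textstyle\prod_i \Hom_{\cG}(U_i,U'_i). \]
\end{lemma}

\begin{proof}
Replacing $Q$ and $Q'$ by covers, we may assume that $Q = \bigsqcup U_i$ and $Q' = \bigsqcup U'_i$. A span $Q \leftarrow R \to Q'$ representing $f$ gives two partitions of the index set of $R$. The condition $fU_i=U'_i$ says that they agree after refining $R$. The span is then, up to reordering, a concatenation of spans $U_i \leftarrow R_i \to U'_i$. Refining $R$ is the same as refining each $R_i$, so two such concatenations are equivalent exactly when their terms are. Thus the functor $\sqcup$ gives a bijection from the right side to the left, and restriction is its inverse.
\end{proof}

In particular, for a part $U$ of $Q$, extension by the identity makes $\Aut(U)$ a subgroup of $\Aut(Q)$. Its elements are said to be \emph{supported on} $U$. Automorphisms supported on disjoint parts commute.

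\subsection{Scissors embeddings}
A \emph{scissors embedding}, or just \emph{embedding}, $v \colon X \hookrightarrow Q$ is a scissors congruence from $X$ to a part of $Q$, its \emph{image}. By Lemma \ref{lem:glue} this amounts to a congruence $X \sqcup X' \to Q$ up to congruences of $X'$, which is the definition in \cite{KLMMS}. An embedding induces a homomorphism $v_* \colon \Aut(X) \to \Aut(Q)$. Embeddings are \emph{disjoint} if their images are. The group $\Aut(Q)$ acts on the embeddings $X \hookrightarrow Q$ by composition.

\begin{lemma}\label{lem:moves}
The following hold for embeddings $X \hookrightarrow Q$.
\begin{enumerate}
\item An automorphism of $Q$ fixes $v_0,\dots,v_p$ if and only if it is supported on the complement of the union of their images.
\item If $v$ and $w$ are disjoint, they are exchanged by an automorphism supported on the union of their images.
\item Let $v$ and $w$ be arbitrary, and let $c,c'$ be disjoint from each other and from both $v$ and $w$. Then $gv=w$ for some $g \in [\Aut(Q),\Aut(Q)]$ supported on the union of the four images.
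\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism fixes $v_i$ exactly when it restricts to the identity of the image of $v_i$. For (i), cut the union into disjoint parts, each inside one image, and apply Lemma \ref{lem:glue}.

Given pairwise disjoint embeddings $v_1,\dots,v_k$, let a permutation $\pi$ act by $v_{\pi(i)}v_i^{-1}$ on the image of $v_i$ and by the identity elsewhere. This defines a homomorphism $\Sigma_k \to \Aut(Q)$, and $k=2$ gives (ii). For (iii), take $g = (w\;c\;c')^{-1}(v\;c\;c')$ and recall that $3$-cycles are commutators in $\Sigma_3$.
\end{proof}

\section{Stability from the orbit complex}\label{sec:stability}

In this section we prove that embeddings induce isomorphisms on homology. The axioms on the assembler enter only through Lemma \ref{lem:small}.

\subsection{EA- and S-assemblers}
A \emph{volume function} assigns to each object of $\cA$ a nonnegative element of a totally ordered abelian group, additively over finite disjoint covering families. Summing over entries defines the volume of objects of $\cG$ and of their parts. It is invariant under scissors congruence and additive over partitions.

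\begin{definition}
An assembler with a volume function is an \emph{EA-assembler} if it satisfies the following for some integer $C \geq 1$.
\begin{enumerate}
\item[(E$_C$)] Whenever $C\vol(P)<\vol(Q)$, there is an embedding $P \hookrightarrow Q$.
\item[(A)] For each $\epsilon>0$, every object has a finite partition into parts $X_i$ with $2\vol(X_i) \leq \epsilon$.
\end{enumerate}
An assembler is an \emph{S-assembler} if it satisfies the following.
\begin{enumerate}
\item[(S)] Every object embeds, with nonempty complement, in every nonempty object.
\end{enumerate}
We call an object or part \emph{large} if it has positive volume in the first case, and if it is nonempty in the second.
\end{definition}

The S-assemblers are those of \cite{KLMMS}. Their EAZ-assemblers are the EA-assemblers with $C=1$ that also satisfy cancellation. For the rest of this section and the next, $\cA$ is an EA- or S-assembler. Note that anything containing a large part is large.

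\subsection{Admissible lists}
Fix an object $X$ and a large object $Q$. A \emph{list} is a finite sequence $\sigma=(v_0,\dots,v_p)$ of embeddings $X \hookrightarrow Q$, with $p \geq -1$. Its entries may overlap or coincide. Let $F(\sigma)$ be the complement of the union of their images, and call $\sigma$ \emph{admissible} if $F(\sigma)$ is large. Sublists of admissible lists are admissible.

\begin{definition}
We say that $X$ is \emph{$N$-small} in $Q$ if the following holds. Given admissible lists $\sigma_1,\dots,\sigma_k$ with at most $N$ entries each, there is an embedding $v \colon X \hookrightarrow Q$ with image in $F(\sigma_1)$ such that all the lists $(v,\sigma_i)$ are admissible.
\end{definition}

\begin{lemma}\label{lem:small}
Let $P$ be large and let $N \geq 0$. Every object $Y$ has a finite partition whose members are $N$-small in every object $Q$ into which $P$ embeds.
\end{lemma}

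\begin{proof}
In an EA-assembler, apply (A) to $Y$ with $\epsilon=\vol(P)$, and then repeatedly to each piece of positive volume with $\epsilon$ its own volume. After $r$ rounds every piece $X$ has $2^r\vol(X) \leq \vol(P)$. Taking $2^r>N+C$ gives $(N+C)\vol(X)<\vol(Q)$. A list $\sigma$ with at most $N$ entries then has $\vol F(\sigma)>C\vol(X)$, so $X$ embeds in $F(\sigma)$. Moreover \emph{every} list with at most $N+1$ entries is admissible.

In an S-assembler, $X=Y$ is already $N$-small. The parts $F(\sigma_i)$ generate a finite Boolean algebra. Choose an atom $A \subseteq F(\sigma_1)$ of it, and use (S) to find $v \colon X \hookrightarrow A$ with nonempty complement $A'$ in $A$. Each $F(\sigma_i)$ either contains $A$, so that $F(v,\sigma_i) \supseteq A'$, or is disjoint from $A$, so that $F(v,\sigma_i)=F(\sigma_i)$.
\end{proof}

Put $G=\Aut(Q)$ and let $L_p$ be the $G$-set of admissible lists with $p+1$ entries. By Lemma \ref{lem:moves}(i), the stabiliser of $\sigma$ is
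\[ G_\sigma=\Aut(F(\sigma)). \]
The alternating sum $\partial$ of the maps that delete an entry makes $\Z[L_\bullet]$ and $\Z[L_\bullet/G]$ into chain complexes. Both begin with $\Z$ in degree $-1$.

\begin{proposition}\label{prop:exact}
Let $q \geq 0$ and suppose that $X$ is $(q+4)$-small in $Q$. Then $G$ acts transitively on $L_0$. For every abelian group $A$, the complexes $\Z[L_\bullet] \otimes A$ and $\Z[L_\bullet/G] \otimes A$ are exact in degrees $\leq q+1$.
\end{proposition}

\begin{proof}
A cycle $z$ of degree $\leq q+1$ in the first complex involves finitely many lists. By smallness a single embedding $v$ can be prepended to all of them, and then $z=\partial(v,z)$.

Now let $\sigma$ be admissible with at most $q+2$ entries. Call $v$ \emph{fresh} for $\sigma$ if its image lies in $F(\sigma)$ and $(v,\sigma)$ is admissible. Fresh embeddings exist by smallness, and we claim that $G_\sigma$ permutes them transitively. Let $v$ and $v'$ be fresh. Smallness, applied to $(v,\sigma)$ and $(v',\sigma)$, gives $w$ with image in $F(v,\sigma)$ such that $(w,v',\sigma)$ is admissible. Applied to this last list, it gives $w'$ with image in $F(w,v',\sigma)$. Consecutive terms of the sequence $v,w,w',v'$ are disjoint, and all have image in $F(\sigma)$. So three exchanges as in Lemma \ref{lem:moves}(ii), all in $G_\sigma$, carry $v$ to $v'$. This proves the claim. For the empty list it says that $G$ is transitive on $L_0$.

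By the claim, the rule
\[ s[\sigma]=[v,\sigma], \qquad v \text{ fresh for } \sigma, \]
is a well-defined map $L_p/G \to L_{p+1}/G$ for $p \leq q+1$. An embedding that is fresh for $\sigma$ is fresh for every face of $\sigma$. Hence $\partial s[\sigma]=[\sigma]-s\partial[\sigma]$, and $s$ contracts the second complex in these degrees.
\end{proof}

\subsection{The stability theorem}

\begin{theorem}\label{thm:stability}
Let $\cA$ be an EA- or S-assembler and let $e \colon P \hookrightarrow Q$ be an embedding with $P$ large. For every abelian $\Aut(Q)$-module $M$, the map
\[ e_* \colon H_*(\Aut(P);M) \longrightarrow H_*(\Aut(Q);M) \]
is an isomorphism. Neither the action of $\Aut(P)$ on $M$ nor this map depends on $e$.
\end{theorem}

\begin{proof}
Identify $P$ with its image. We prove that $e_*$ is an isomorphism in degree $q$ by induction on $q \geq 0$, for all $P$, $Q$ and $M$ at once. Abelian modules remain abelian on restriction to subgroups. Call the inclusion $P \subseteq Q$ \emph{elementary} if its complement $X$ is $(q+4)$-small in $Q$. By Lemma \ref{lem:small}, every inclusion of a large part is a composite of elementary ones.

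\smallskip
\emph{Surjectivity.} Let $P \subseteq Q$ be elementary, and form $G$ and $L_\bullet$ as above. Consider the spectral sequence \cite[VII.5]{Brown} for the homology of $G$ with coefficients in the complex $\Z[L_\bullet] \otimes M$. By Shapiro's lemma,
\[ E^1_{p,j}=H_j(G;\Z[L_p] \otimes M)=\bigoplus_{[\sigma] \in L_p/G} H_j(G_\sigma;M), \qquad p \geq -1. \]
By Proposition \ref{prop:exact} it converges to zero in total degrees $\leq q+1$. The projections $L_p \to L_p/G$ induce chain maps
\[ E^1_{\bullet,j} \longrightarrow \Z[L_\bullet/G] \otimes H_j(G;M), \]
given on the summand $[\sigma]$ by the inclusion $\Aut(F(\sigma)) \leq \Aut(Q)$. Since $F(\sigma)$ is large, these are isomorphisms for $j<q$ by induction. Proposition \ref{prop:exact} now gives $E^2_{p,j}=0$ for $j<q$ and $p \leq q+1$. No differential $d^r$ with $r \geq 2$ can therefore enter or leave the positions $(-1,q)$ and $(0,q)$. So $E^2_{-1,q}=E^2_{0,q}=0$, which means that
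\begin{equation}\label{eq:exact}
\bigoplus_{[\sigma] \in L_1/G} H_q(G_\sigma;M) \xrightarrow{\;d^1\;} H_q(G;\Z[L_0] \otimes M) \longrightarrow H_q(G;M) \longrightarrow 0
\end{equation}
is exact. The set $L_0$ is the orbit of the inclusion $X \subseteq Q$, whose stabiliser is $\Aut(P)$. Thus the middle term is $H_q(\Aut(P);M)$ and the map out of it is $e_*$. Hence elementary inclusions, and so all inclusions of large parts, are surjective on $H_q$.

\smallskip
\emph{Injectivity.} It is enough to show that $d^1=0$ in \eqref{eq:exact}. Let $\sigma=(v,w) \in L_1$. Using smallness twice, extend it to an admissible list $\tau=(c',c,v,w)$ in which $c$ and $c'$ are disjoint from each other and from $v$ and $w$. By the surjectivity just proved, every class in $H_q(G_\sigma;M)$ comes from $H_q(G_\tau;M)$. On the latter group, $d^1$ is the difference of the two maps to $H_q(G;\Z[L_0] \otimes M)$ induced by the inclusion $G_\tau \leq G$ together with
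\[ m \longmapsto w \otimes m \qquad \text{and} \qquad m \longmapsto v \otimes m. \]
Take $g$ as in Lemma \ref{lem:moves}(iii). It sends $v$ to $w$, it acts trivially on $M$, and it centralises $G_\tau$ because it is supported on the complement of $F(\tau)$. So the two maps differ by the automorphism of the pair $(G,\Z[L_0] \otimes M)$ that conjugates by $g$ on the group and multiplies by $g$ on the module. This induces the identity on homology \cite[III.8.1]{Brown}. Hence $d^1=0$, and the induction is complete.

\smallskip
\emph{Independence.} Let $e,e' \colon P \hookrightarrow Q$ be two embeddings and put $Q'=Q \sqcup P \sqcup P$. We now know that $\Aut(Q) \to \Aut(Q')$ is an isomorphism on abelianisations, so $M$ extends to an abelian $\Aut(Q')$-module. Lemma \ref{lem:moves}(iii), with the two new copies of $P$ as $c$ and $c'$, shows that $e_*$ and $e'_*$ are conjugate by an element of the commutator subgroup of $\Aut(Q')$. This element acts trivially on $M$. So $e$ and $e'$ give the same action on $M$ and the same map to $H_*(\Aut(Q');M)$, into which $H_*(\Aut(Q);M)$ injects.
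\end{proof}

For any two large objects $P$ and $Q$, the inclusions $P \hookrightarrow P \sqcup Q \hookleftarrow Q$ now identify the abelianisations of $\Aut(P)$ and $\Aut(Q)$, and then their homology with abelian coefficients. This identification is canonical. Indeed, if $P$ and $Q$ both embed in $R$, the independence statement in $P \sqcup Q \sqcup R$ shows that $R$ yields the same identification.

\section{From stability to assembler K-theory}\label{sec:ktheory}

In this section we identify the common homology by group completion, following the strategy of \cite[Section 4]{KLMMS}. The spectrum $K(\cA)$ of \cite[Definition 2.12]{Zak} is Segal's K-theory of $\cW$. Its infinite loop space $\Omega^\infty K(\cA)$ is thus the group completion $\Omega B(B\cW)$ of the topological monoid $B\cW$.

\begin{lemma}\label{lem:WG}
The map of monoids $B\cW \to B\cG$ is a homotopy equivalence. Hence $\Omega^\infty K(\cA) \simeq \Omega B(B\cG)$.
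\end{lemma}

\begin{proof}
By Quillen's Theorem A \cite[\S 1]{Quillen} it suffices to show, for each $Q$, that the comma category of pairs $(R \in \cW,\ f \colon R \to Q \text{ in } \cG)$ is contractible. It is nonempty. Two objects $(R,f)$ and $(R',f')$ both receive maps from the apex of a span representing $f'^{-1}f$. Two parallel arrows become equal in $\cG$, so they agree after a refinement. The category is therefore cofiltered, and hence contractible.
\end{proof}

A map is \emph{acyclic} if it induces isomorphisms on homology for all local systems on its target. We use the group completion theorem of McDuff and Segal \cite{MS} in the following form \cite[Theorem 1.1]{RW}. Let $\cM$ be a homotopy commutative topological monoid, and let $m \in \cM$ be such that every element of $\pi_0\cM$ divides a power of $[m]$. Then the canonical map $\cM \to \Omega B\cM$ extends to an acyclic map from the mapping telescope $\cM_\infty$ of multiplication by $m$.

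\begin{theorem}\label{thm:acyclic}
Let $\cA$ be an EA- or S-assembler and let $P$ be large. Then the canonical map $B\Aut(P) \to \Omega^\infty_{[P]}K(\cA)$ to the component of $P$ is acyclic. Consequently $H_*(\Aut(P)) \cong H_*(\Omega^\infty_0K(\cA))$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:small}, every object has a finite partition into parts that are $0$-small in $P$. These parts embed in $P$, so the object embeds in some $P^{\sqcup k}$. The group completion theorem therefore applies to $\cM=B\cG$ and $m=P$. The component of $P$ in $\cM_\infty$ is weakly equivalent to the telescope $T$ of
\[ B\Aut(P) \longrightarrow B\Aut(P^{\sqcup 2}) \longrightarrow B\Aut(P^{\sqcup 3}) \longrightarrow \cdots, \]
so Lemma \ref{lem:WG} gives an acyclic map $T \to \Omega^\infty_{[P]}K(\cA)$. The target has abelian fundamental group, so a local system on it pulls back to an abelian module over each $\Aut(P^{\sqcup k})$. By Theorem \ref{thm:stability}, the inclusion $B\Aut(P) \to T$ is an isomorphism on homology with such coefficients. The composite is therefore acyclic. Finally, all components of a loop space are homotopy equivalent.
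\end{proof}

\begin{corollary}\label{cor:plus}
Under the same hypotheses, the commutator subgroup of $\Aut(P)$ is perfect and $\Omega^\infty K(\cA) \simeq K_0(\cA) \times B\Aut(P)^+$.
\end{corollary}

\begin{proof}
An acyclic map of connected spaces is surjective on $\pi_1$ with perfect kernel, and is the plus construction with respect to that kernel \cite[\S IV.1]{Weibel}. Our map is an isomorphism on $H_1$ and its target has abelian $\pi_1$, so the kernel is the commutator subgroup.
\end{proof}

\section{Polytopes in the classical geometries}\label{sec:geometry}

In this section we check the axioms for polytopes. Let $\X$ be $E^n$, $H^n$ or $S^n$ with $n \geq 1$. Let $\Gamma$ be a group of isometries of $\X$, or of affine transformations if $\X=E^n$. The objects of the assembler $\cX_\Gamma$ are the finite unions of geodesic $n$-simplices in $\X$. The empty polytope is initial, and the morphisms from a nonempty $P$ to $Q$ are the $\gamma \in \Gamma$ with $\gamma P \subseteq Q$. A family covers $Q$ if the union of its images is $Q$, and it is disjoint if the images have disjoint interiors; see \cite[Section 5.1]{KLMMS}. For the full isometry group of $E^n$ this is the assembler $\cE^n$, with the groups $\Aut(P)$ of the introduction.

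We use the standard fact that finitely many polytopes can be triangulated simultaneously, by simplices of arbitrarily small diameter. In particular, polytopes in $Q$ with disjoint interiors can always be completed to a cover of $Q$.

\subsection{Isometries}
The next proof is the usual comparison between packings and coverings by balls.

\begin{proposition}\label{prop:isometries}
If $\Gamma$ acts by isometries and has dense orbits, then $\cX_\Gamma$ with Riemannian volume is an EA-assembler, with $C=8^n$.
\end{proposition}

\begin{proof}
Fine triangulations give (A). Suppose that $8^n\vol(P)<\vol(Q)$, and place the entries of the tuples $P$ and $Q$ in separate copies of $\X$. For $r>0$ let $P^+$ be the $r$-neighbourhood of $P$, and let $Q^-$ be the set of points whose open $4r$-ball lies in $Q$. Write $b(r)$ for the volume of an $r$-ball. As $r \to 0$ we have
\[ \vol(P^+) \to \vol(P), \qquad \vol(Q^-) \to \vol(Q), \qquad b(8r)/b(r) \to 8^n, \]
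since polytopes are compact and have boundaries of measure zero.

Choose a maximal set $\{x_1,\dots,x_k\} \subseteq P$ with mutual distances $\geq 2r$, and a maximal set $\{y_1,\dots,y_l\} \subseteq Q^-$ with mutual distances $\geq 8r$. The open balls $B(x_i,r)$ are disjoint and lie in $P^+$, while the balls $B(y_j,8r)$ cover $Q^-$. So for small $r$,
\[ k \leq \frac{\vol(P^+)}{b(r)} < \frac{\vol(Q^-)}{b(8r)} \leq l. \]
Triangulate $P$ by simplices of diameter $<r$. Each lies in some $B(x_i,3r)$, and we assign it to one such $i$. Choose $\gamma_i \in \Gamma$ moving $x_i$ to within $r$ of $y_i$. It carries the simplices assigned to $i$ into $B(y_i,4r)$. These balls are disjoint and lie in $Q$, so we obtain an embedding $P \hookrightarrow Q$.
\end{proof}

The hypothesis holds if $\Gamma$ contains a dense group of translations of $E^n$, or a dense subgroup of the orientation-preserving isometries of $\X$. These are the cases treated in \cite[Section 5.2]{KLMMS}.

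\subsection{Scalings}
For completeness we include the remaining case of \cite{KLMMS}, with their argument.

\begin{proposition}\label{prop:scalings}
Let $\Gamma$ be a group of affine transformations of $E^n$ containing a dense group of translations and an element whose linear part has operator norm $<1$. Then $\cX_\Gamma$ is an S-assembler.
\end{proposition}

\begin{proof}
Let $P$ have $k$ entries and let $Q$ be nonempty. Choose $k+1$ disjoint open balls in $Q$. A high power of the contracting element, followed by suitable translations, moves the entries of $P$ into the first $k$ balls, one in each. The last ball lies in the complement.
\end{proof}

\begin{corollary}\label{cor:geometries}
Let $\Gamma$ be as in Proposition \ref{prop:isometries} or \ref{prop:scalings}. Then Theorems \ref{thm:stability} and \ref{thm:acyclic} and Corollary \ref{cor:plus} hold in $\cX_\Gamma$ for every nonempty polytope $P$. In particular, Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C} hold.
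\end{corollary}

\begin{proof}
In both cases a nonempty polytope is large.
\end{proof}

\end{document}
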